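\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[centering,vscale=0.72,hscale=0.78]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cond}{\mathsf{Cond}}
\newcommand{\zD}{\mathscr D}
\newcommand{\Tate}{\mathscr T\mathrm{ate}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\plim}{\mathop{\text{\rm``lim''}}\nolimits}
\DeclareMathOperator{\Hom}{Hom}
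\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uRHom}{R\underline{Hom}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ip}{int}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Tate modules as condensed modules, without solidification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melani, Pourcelot and Vezzosi showed that, over a ring of finite type, bounded countable Tate objects in perfect complexes embed fully faithfully into the derived $\infty$-category of condensed modules. We give a direct proof that does not use solid modules. The structure theory of solid modules, on which the earlier proofs depend, is replaced by one Eilenberg swindle, applied to two operations on sequences: taking tails and dividing with remainder. We also recover the $1$-categorical embedding and the description of its essential image, both over an arbitrary ring.
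\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The space of Laurent series $k(\!(t)\!)$ is the sum of a discrete vector space and the dual of another. Spaces of this shape, now called Tate vector spaces, go back to Lefschetz \cite{Lef}. Drinfeld \cite{Dr} studied them over a commutative ring $R$, Braunling, Groechenig and Wolfson \cite{BGW} treated them in the setting of exact categories, and Hennion \cite{Hen} introduced the stable $\infty$-categorical version, in which finite projective modules give way to perfect complexes.

A Tate object is a formal limit of discrete objects, and this limit can be evaluated in the condensed modules of Clausen and Scholze \cite{CS1}. The main theorem of Melani, Pourcelot and Vezzosi \cite[Theorem 3.2]{MPV} says that, for $R$ of finite type over $\Z$, the resulting functor
\[
\Tate^{\mathrm b}_{\aleph_0,R}\longrightarrow\zD(\Cond_R)
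\]
on bounded countable Tate objects is fully faithful. They give one proof with model structures, and sketch a second following Bergfalk and Lambie-Hanson \cite[Section 2.2]{BLH}.

The difficult point is the vanishing of the higher Ext groups from $R^{\N}$ to a discrete module. Both proofs import it from the theory of solid modules: $R^{\N}$ is projective in $\mathsf{Solid}_R$, and $\zD(\mathsf{Solid}_R)$ is a full subcategory of $\zD(\Cond_R)$. These facts are the outcome of Lectures III to VIII of \cite{CS1}. In this paper we prove the vanishing by hand. From condensed mathematics we take only the formal properties of the category $\Cond_R$, and we use no result of \cite{MPV}.

\medskip
\noindent\textbf{Outline of the paper.}
Section \ref{sec:one} fixes conventions and gives short proofs of the $1$-categorical results of \cite{MPV}. The later sections use only the conventions.

In Section \ref{sec:product} we prove the vanishing (Theorem \ref{thm:product}). For a polynomial ring $A=\Z[t_1,\dots,t_d]$ we filter $A^{\N}$ by boundedness conditions. The bottom term is the free module on a null sequence, whose Ext groups are easy to compute. Each graded piece carries endomorphisms $u_k$ with
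\[
u_0=\id,\qquad u_k=a\,u_{k+1},\qquad u_k\to0,
\]
where $a$ is successively $1,2,t_1,\dots,t_d$. Such a module has no Ext groups with discrete coefficients (Lemma \ref{lem:swindle}).

In Section \ref{sec:main} we deduce the main result, Theorem \ref{thm:main}, by d\'evissage. The argument shows a little more than full faithfulness: the source need only be bounded above, and the target may be any pro-object of bounded complexes.

\medskip
\noindent\textbf{Earlier work.}
The statement of Theorem \ref{thm:product} is due to Clausen and Scholze, and our proof borrows from their light solid theory \cite{CS3}, written up by Rodr\'iguez Camargo in \cite[Sections 3 and 5]{RC}. The free module on a null sequence, the operators $1-a\cdot\mathrm{shift}$, the submodule of bounded sequences and the use of tails all come from there. What we add is the observation that a single criterion, checked on explicit operators, handles every step, so that no category of complete modules has to be constructed. Remark \ref{rem:comparison} makes the comparison precise. The passage from towers to products in Lemma \ref{lem:towers} follows \cite{BLH}.

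\section{The \texorpdfstring{$1$}{1}-categorical embedding over an arbitrary ring}
\label{sec:one}

\subsection{Conventions}
Rings are commutative and discrete, complexes are graded cohomologically, and $\Nb=\N\cup\{\infty\}$ is the one-point compactification of $\N$. We write $M^{\N}$ and $M^{(\N)}$ for the countable product and the countable sum of copies of $M$.

Let $\Cond_R$ be the category of condensed $R$-modules. These are the accessible sheaves of $R$-modules on profinite sets, the covers being the finite jointly surjective families. We use the following basic facts \cite[Lecture II]{CS1}. The category $\Cond_R$ is abelian and has exact products. The free modules $R[S]$ on profinite sets are flat, with $R[S]\otimes R[T]=R[S\times T]$, and for $S$ extremally disconnected they are projective generators. The derived tensor product has a right adjoint $\uRHom$, whose value on the point is $\RHom$.

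A Hausdorff topological module $V$ defines the condensed module $\underline V\colon S\mapsto C(S,V)$. We drop the underline for discrete modules and their products. The functor from $R$-modules to discrete condensed modules is exact and fully faithful, and its right adjoint, evaluation at the point, is exact. Hence $\zD(R)$ is a full subcategory of $\zD(\Cond_R)$.

\subsection{Full faithfulness and essential image}
By \cite[Proposition 5.20 and Theorem 5.26]{BGW}, the exact category $\mathsf{Tate}_{\aleph_0,R}$ of countable Tate modules is the category of topological direct summands of $R(\!(t)\!)=R^{\N}\oplus R^{(\N)}$, with continuous linear maps and the split exact structure. The next statement is \cite[Propositions 1.5 and 1.8]{MPV}; see \cite{Ren} for an extension to Mittag-Leffler towers. The argument is the standard one, as in \cite[Proposition 1.7]{CS1}.

\begin{prop}\label{prop:ff}
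For any ring $R$, the functor $\mathsf{Tate}_{\aleph_0,R}\to\Cond_R$, $V\mapsto\underline V$, is exact and fully faithful.
\end{prop}

\begin{proof}
The functor is additive, hence exact. Let $V$ be a countable Tate module, $W$ any Hausdorff topological module, and $f\colon\underline V\to\underline W$ a morphism. Restriction to the points of $S$ shows that $f$ acts on $C(S,V)$ by composition with the linear map $f(*)\colon V\to W$. Taking $S=\Nb$, we see that $f(*)$ is sequentially continuous. It is therefore continuous, because $V\subseteq R(\!(t)\!)$ is metrizable.
\end{proof}

Write $N^\vee=\uHom(N,R)$. For $R$ of finite type the following is \cite[Theorem 2.2]{MPV}, since finite sums, retracts and duals of solid modules are computed in $\Cond_R$.

\begin{prop}
For any ring $R$, the essential image of $\mathsf{Tate}_{\aleph_0,R}$ is the closure of $R^{(\N)}$ in $\Cond_R$ under finite direct sums, retracts and duals.
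\end{prop}

\begin{proof}
By Proposition \ref{prop:ff}, the image consists of the retracts of $E=R^{\N}\oplus R^{(\N)}$. These lie in the closure, because $(R^{(\N)})^\vee=R^{\N}$. Conversely, $R[S]^\vee$ is the discrete module $C(S,R)$, and a continuous linear map from $R^{\N}$ to a discrete module involves finitely many coordinates. The previous proof thus gives
\[
(R^{\N})^\vee(S)=\Hom\bigl(R^{\N},C(S,R)\bigr)=C(S,R)^{(\N)}=C\bigl(S,R^{(\N)}\bigr).
\]
Hence $E^\vee\cong E\cong E\oplus E$, and the retracts of $E$ are closed under the three operations.
\end{proof}

\section{Ext groups of a countable product over a ring of finite type}
\label{sec:product}

This section contains the one computation on which the main theorem rests.

\begin{thm}\label{thm:product}
Let $R$ be a ring of finite type over $\Z$ and $M$ a discrete $R$-module. The natural map
\[
M^{(\N)}=\colim_n\Hom(R^n,M)\longrightarrow\RHom_{\Cond_R}(R^{\N},M)
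\]
is an equivalence.
\end{thm}

We first establish a vanishing criterion, then build a filtration to which it applies. The proof of the theorem closes the section.

\subsection{A vanishing criterion}
In this subsection $R$ is any ring and $M$ is a discrete $R$-module. Put
\[
P=R[\Nb]/R[\{\infty\}].
\]
This is a direct summand of $R[\Nb]$. A continuous map $k\colon S\to\Nb$ defines a section $\langle k\rangle\in P(S)$. Let $\sigma\colon P\to P$ be the shift $\langle k\rangle\mapsto\langle k+1\rangle$, where $\infty+1=\infty$.

\begin{lem}\label{lem:P}
We have $\uRHom(P,M)\simeq M^{(\N)}$. For every $a\in R$, the map $1-a\sigma$ induces an automorphism of this object.
\end{lem}

\begin{proof}
We recall why $M$ has no higher cohomology on profinite sets (compare \cite[Theorem 3.2]{CS1}). A surjection of profinite sets is a cofiltered limit of surjections of finite sets, and these split. Its augmented \v Cech complex with coefficients in $M$ is thus a filtered colimit of exact complexes. A sheaf that is \v Cech acyclic for all covers is acyclic \cite[Tag 03F9]{Stacks}.

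It follows that the value of $\uRHom(R[\Nb],M)$ on $S$ is $C(S\times\Nb,M)$, in degree $0$. The summand corresponding to $P$ consists of the functions vanishing on $S\times\{\infty\}$. By compactness, this is $C(S,M^{(\N)})$. On $M^{(\N)}$ the shift acts by $(m_k)\mapsto(m_{k+1})$. This operator is locally nilpotent, so the geometric series inverts $1-a\sigma$.
\end{proof}

\begin{lem}\label{lem:swindle}
Let $Q\in\Cond_R$ and $a\in R$. Suppose that for every profinite set $S$ and every continuous $k\colon S\to\Nb$ we are given an $R$-linear endomorphism $u_k$ of $Q(S)$, naturally in $S$, such that
\[
u_0=\id,\qquad u_\infty=0,\qquad u_k=a\,u_{k+1}.
\]
Then $\RHom(Q,M)=0$.
\end{lem}

\begin{proof}
The formula $\langle k\rangle\otimes x\mapsto u_k(x)$ defines a morphism $u\colon P\otimes Q\to Q$ with $u\circ((1-a\sigma)\otimes\id)=0$. By Lemma \ref{lem:P} and the flatness of $P$, the map $(1-a\sigma)\otimes\id$ acts invertibly on
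\[
\RHom(P\otimes Q,M)\simeq\RHom\bigl(Q,\uRHom(P,M)\bigr).
\]
So $u$ induces zero on the groups $\mathrm{Ext}^i(-,M)$. It also induces injections, since it has the section $x\mapsto\langle0\rangle\otimes x$.
\end{proof}

\subsection{Filtering sequences by size}
We now work over $A=\Z[t_1,\dots,t_d]$, and we set $t_0=2$ and $t_{-1}=1$. For $f\in\mathbb Q[t_1^{\pm1},\dots,t_d^{\pm1}]$, define
\[
|f|_0=\text{the largest absolute value of a coefficient of }f,\qquad |f|_j=2^{\deg_{t_j}f}\quad(1\le j\le d),
\]
with $|0|_j=0$. These functions are subadditive. For each $a\in A$ there is a constant $c_a\geq0$ such that $|af|_j\le c_a|f|_j$ for all $f$ and $j$. For a sequence $x\in A^{\N}$, put
\[
\|x\|_{-1}=\#\{n: x_n\ne0\},\qquad \|x\|_j=\sup_n|x_n|_j\quad(0\le j\le d).
\]

\begin{defin}
For $-1\le j\le d+1$, let $B_j(S)$ be the module of continuous maps $x\colon S\to A^{\N}$ such that $\sup_{s\in S}\|x(s)\|_i<\infty$ for all $i$ with $j\le i\le d$.
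\end{defin}

Each $B_j$ is an increasing union of condensed sets attached to closed subspaces of $A^{\N}$. We thus have condensed submodules
\[
B_{-1}\subseteq B_0\subseteq\dots\subseteq B_{d+1}=A^{\N}.
\]
Let $e_k\in A^{\N}$ be the $k$-th basis vector, with $e_\infty=0$. It depends continuously on $k\in\Nb$. The next lemma is a variant of \cite[Proposition 2.1]{CS2}.

\begin{lem}\label{lem:bottom}
The map $P\to B_{-1}$, $\langle k\rangle\mapsto e_k$, is an isomorphism.
\end{lem}

\begin{proof}
Let $x\in B_{-1}(S)$. There are an integer $r$ and a finite set $F\subset A$ containing $0$ such that every $x(s)$ has entries in $F$, at most $r$ of them nonzero. So $x(S)$ lies in the image of the continuous map
\[
(F\times\Nb)^r\longrightarrow A^{\N},\qquad (a_i,k_i)_i\longmapsto\textstyle\sum_i a_ie_{k_i}.
\]
The pullback of this map along $x$ is a profinite cover of $S$, on which $x$ lifts to $P$. This proves surjectivity.

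A section of the kernel is locally of the form $p=\sum_{i=1}^ra_i\langle k_i\rangle$, with $a_i\in A$ and $k_i\colon S\to\Nb$ continuous. Put $k_0=\infty$. For $s\in S$, let $Z_s\subseteq S$ be the closed set defined by those equations $k_i=k_l$ ($0\le i,l\le r$) that hold at $s$. There are finitely many such sets and $s\in Z_s$, so they form a cover. On $Z_s$, group the terms of $p$ according to the value $k_i(s)$. The terms with value $\infty$ vanish in $P$. The terms with value $n\in\N$ are multiples of a single section, and their coefficients add up to the $n$-th entry of $\sum_i a_ie_{k_i(s)}=0$. Hence $p$ vanishes on every $Z_s$.
\end{proof}

\begin{lem}\label{lem:graded}
For $-1\le j\le d$, the quotient $B_{j+1}/B_j$ satisfies the hypothesis of Lemma \ref{lem:swindle} with $a=t_j$.
\end{lem}

\begin{proof}
We first define maps of sets $u_k\colon A^{\N}\to A^{\N}$ for $k\in\N$, and put $u_\infty=0$.
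\begin{itemize}
\item If $j=-1$, let $u_k$ replace the entries of index less than $k$ by zero.
\item If $j\ge0$, let $u_k(x)=\bigl(\ip(t_j^{-k}x_n)\bigr)_n$. Here $\ip\colon A[1/t_j]\to A$ is the integral part. For $j=0$ it rounds each coefficient towards zero, and for $j\ge1$ it discards the monomials with a negative power of $t_j$.
\end{itemize}
In both cases $u_0=\id$, and $u_k$ increases none of the $\|\cdot\|_i$. The $n$-th entry of $u_k(x)$ depends only on $k$ and $x_n$, and for fixed $x_n$ it vanishes when $k$ is large. So $(k,x)\mapsto u_k(x)$ is continuous on $\Nb\times A^{\N}$. For continuous $k\colon S\to\Nb$, applying this map pointwise gives a self-map $u_k$ of $C(S,A^{\N})$. It is natural in $S$ and preserves $B_j(S)$ and $B_{j+1}(S)$.

For all $k\in\Nb$, $b\in A$ and $x,y\in A^{\N}$ we have
\begin{equation}\label{eq:defect}
\|u_k(bx+y)-b\,u_k(x)-u_k(y)\|_j\le c_b+2,\qquad \|u_k(x)-t_j\,u_{k+1}(x)\|_j\le c_{t_j}+1.
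\end{equation}
Indeed, for $k=\infty$ both differences vanish. For $j=-1$ the first is zero and the second has at most one nonzero entry. For $j\ge0$ both would be zero if $\ip$ were omitted, and $|\ip(f)-f|_j\le1$ for every $f$.

The bounds \eqref{eq:defect} do not depend on $k$, $x$ or $y$. Hence, for $x,y\in B_{j+1}(S)$ and continuous $k\colon S\to\Nb$, both differences lie in $B_j(S)$. The $u_k$ therefore induce $A$-linear endomorphisms of $B_{j+1}(S)/B_j(S)$ with $u_k=t_ju_{k+1}$. Sheafifying gives the lemma.
\end{proof}

\subsection{End of the computation}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Suppose first that $R=A$. By Lemmas \ref{lem:swindle} and \ref{lem:graded}, the functor $\RHom(-,M)$ kills every $B_{j+1}/B_j$. By Lemmas \ref{lem:bottom} and \ref{lem:P}, evaluation on the $e_k$ is then an equivalence
\[
\RHom(A^{\N},M)\xrightarrow{\ \sim\ }\RHom(P,M)\simeq M^{(\N)}.
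\]
Its composite with the map of the theorem is the identity of $M^{(\N)}$.

In general, write $R$ as a quotient of some $A$. As $A$ is noetherian, $R$ has a resolution $F_\bullet$ by finite free $A$-modules. Products are exact, so $F_\bullet\otimes_AA^{\N}=F_\bullet^{\N}$ is a resolution of $R^{\N}$. Thus $R\otimes^{\mathrm L}_AA^{\N}\simeq R^{\N}$, and adjunction gives $\RHom_{\Cond_R}(R^{\N},M)\simeq\RHom_{\Cond_A}(A^{\N},M)$, compatibly with the maps from $M^{(\N)}$.
\end{proof}

\section{The \texorpdfstring{$\infty$}{infinity}-categorical embedding of bounded Tate objects}
\label{sec:main}

From now on $R$ is of finite type over $\Z$. We recall the definitions of \cite{Hen} and \cite{MPV}.

\begin{defin}
We work in $\Pro(\zD(R))=\Pro\,\Ind(\Perf_R)$, and call the objects of $\zD(R)$ \emph{constant}.
\begin{itemize}
\item The \emph{elementary Tate objects} form the smallest stable full subcategory containing $\zD(R)$ and $\Pro(\Perf_R)$. A \emph{Tate object} is a retract of an elementary one.
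\item The full subcategory $\Tate^{\mathrm b}_{\aleph_0,R}$ of \emph{bounded countable Tate objects} consists of the Tate objects lying in $\Pro_{\aleph_0}\Ind_{\aleph_0}(\Perf_R^{[a,b]})$ for some integers $a\le b$. The subscript refers to countable diagrams and the superscript to tor-amplitude.
\end{itemize}
\end{defin}

A countable cofiltered diagram can be replaced by a tower. So a bounded countable Tate object has the form $\plim_nX_n$, where all the $X_n\in\zD(R)$ have cohomology in one interval $[a,b]$.

We need one formal property of Tate objects \cite[Corollary 3.4]{Hen}: every elementary Tate object $X$ has a \emph{lattice}, that is, a fibre sequence
\begin{equation}\label{eq:lattice}
L\longrightarrow X\longrightarrow D,\qquad L\in\Pro(\Perf_R),\quad D\in\zD(R).
\end{equation}
The reason is that objects with a lattice are closed under shifts and cones.\footnote{Given $f\colon X\to X'$ and lattices of both objects, the composite $L\to D'$ factors through a perfect complex $C$. Replacing $L$ by $\fib(L\to C)$ gives a lattice for which this composite vanishes. Then $f$ extends to a map of fibre sequences, and one takes cones.}

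Let $\rho\colon\Pro(\zD(R))\to\zD(\Cond_R)$ be the functor that evaluates formal limits. It is exact and preserves cofiltered limits, hence also products.

\begin{thm}\label{thm:main}
Let $R$ be a ring of finite type over $\Z$. Then
\[
\rho\colon\Tate^{\mathrm b}_{\aleph_0,R}\longrightarrow\zD(\Cond_R)
\]
is fully faithful. More generally, $\Map(X,Y)\to\Map(\rho X,\rho Y)$ is an equivalence whenever $X$ is a Tate object given by a tower in $\zD^{\le b}(R)$ for some $b$, and $Y$ is a pro-object of bounded complexes.
\end{thm}

\begin{proof}
Write $\Hom=\pi_0\Map$. Call a pro-object $Z$ \emph{good} if
\[
\Hom(Z,M[i])\longrightarrow\Hom(\rho Z,M[i])
\]
is bijective for all $R$-modules $M$ and all $i\in\Z$. Constant objects are good, and good objects are closed under shifts, cones and retracts. Both mapping spaces in the theorem commute with limits in $Y$, and a bounded complex is a finite extension of shifted modules. It is therefore enough to show that $X=\plim_nX_n$ is good.

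We may assume that $X$ is elementary, by a trick familiar from \cite{Tho}. Indeed, if $X\oplus X'$ is elementary, then so is the cone $X\oplus X[1]$ of its endomorphism $0\oplus\id$. This cone is again a tower in $\zD^{\le b}(R)$, and has $X$ as a retract.

Choose a lattice \eqref{eq:lattice}. We must show that $L$ is good. After reindexing, $X\to D$ factors through $X_0$, so that $L=\plim_nL_n$ with $L_n=\fib(X_n\to D)$. Levelwise truncation is functorial on pro-objects, and gives a fibre sequence
\[
\tau^{\le b+1}L\longrightarrow L\longrightarrow\tau^{>b+1}L.
\]
The last term is constant, because the maps $D[-1]\to L_n$ induce isomorphisms on cohomology in degrees greater than $b+1$.

It remains to treat the first term. Since $L$ lies in $\Pro(\Perf_R)$, each projection $L\to L_n$ factors through a perfect complex $C_n$. Then so does the transition map $L_m\to L_n$ for large $m$. Passing to a subsequence, we get a tower
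\[
\cdots\longrightarrow L_{n+1}\longrightarrow C_n\longrightarrow L_n\longrightarrow C_{n-1}\longrightarrow\cdots,
\]
which shows that $L\simeq\plim_nC_n$. Hence $\tau^{\le b+1}L\simeq\plim_n\tau^{\le b+1}C_n$, and this is good by the following lemma.
\end{proof}

\begin{lem}\label{lem:towers}
Let $(K_n)$ be a tower in $\zD^{\le c}(R)$ such that all the modules $H^p(K_n)$ are finitely generated. Then $\plim_nK_n$ is good.
\end{lem}

\begin{proof}
Products in this proof are formed in $\Pro(\zD(R))$. The limit of the tower is the fibre of the endomorphism $1-\mathrm{shift}$ of
\[
Z=\prod_nK_n=\plim_m\bigoplus_{n\le m}K_n,
\]
so it suffices to show that $Z$ is good. As $R$ is noetherian, we can represent each $K_n$ by a complex of finite free modules in degrees at most $c$. Fix $i$ and choose $k>i$. Brutal truncation gives a fibre sequence
\[
Z'=\prod_nK_n^{\ge-k}\longrightarrow Z\longrightarrow Z''=\prod_nK_n^{<-k}.
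\]
The object $Z'$ is a finite extension of shifts of finite or countable products of copies of $R$. It is good by Theorem \ref{thm:product}. The object $Z''$ is a tower of complexes in degrees less than $-k$, and $\rho Z''$ lies in the same degrees because products in $\Cond_R$ are exact. Neither has a nonzero map to $M[i]$ or to $M[i+1]$. Therefore
\[
\Hom(Z,M[i])\cong\Hom(Z',M[i])\cong\Hom(\rho Z',M[i])\cong\Hom(\rho Z,M[i]).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:comparison}
We know of two earlier routes to Theorem \ref{thm:product}. The one used in \cite{MPV} and \cite{BLH} is that of \cite{CS1}. It computes Ext groups of products of circles by means of the Breen--Deligne resolution and the cohomology of compact Hausdorff spaces. It then constructs solid abelian groups, and reaches rings of finite type through analytic rings and modules over $\Z(\!(t^{-1})\!)$.

The route of \cite{CS3,RC} takes place in light condensed modules and avoids the Breen--Deligne resolution. It proves that $P$ is internally projective there and constructs a solidification functor. It then identifies the solidification of $P$ with $\Z^{\N}$, using that sequences modulo bounded sequences form a module over the condensed real numbers, whose solidification vanishes. Rings of finite type require a further construction.

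For $j\ge0$, our operators $u_k$ are the actions of $2^{-k}\in\mathbb R$ and $t_j^{-k}\in\Z(\!(t_j^{-1})\!)$ from those arguments, written out on sequences. Nothing else about these two rings is needed. Because the coefficients are discrete, Lemma \ref{lem:P} takes the place of both internal projectivity and solidification, and it holds in $\Cond_R$ itself.
\end{rem}

\begin{rem}
Finite generation of $R$ makes the filtration $(B_j)$ finite and provides the resolutions by finite free modules. The bound on $X$ makes the extension $Z'$ in Lemma \ref{lem:towers} finite, and the bounds on the terms of $Y$ allow the reduction to modules. Neither the finite type hypothesis nor boundedness can be dropped from Theorem \ref{thm:main}; see \cite[Remark 3.5 and Section 4]{MPV}.
\end{rem}

\end{document}
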